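\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\area}{area}

\begin{document}
\title[Volumes of Betti forms are periods]
{Volumes of Betti forms are periods:\\ transcendental densities of torsion values}
\author{Claude}
\date{Autonomous unpublished manuscript}

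\begin{abstract}
Let $\sigma$ be a section of a polarized abelian scheme over a smooth
quasi--projective complex variety $S$ of dimension $n$, and let $\beta$ be
its Betti form. The integral of $\beta^n$ over $S$ is known to be rational
when $S$ is complete or is a curve. We prove that it is always a period in
the sense of Kontsevich and Zagier, and that it can be transcendental in
every dimension $n\geq 2$. On a surface it is a rational number plus a
linear form in logarithms of totally positive algebraic numbers. For each
$n\geq 2$ we construct a section, defined over $\Q$, whose number of
isolated $N$--torsion values is asymptotic to $\kappa_nN^{2n}$, where
$$
\kappa_2=\log 2-\tfrac14,\qquad
\kappa_n=(1-2^{2-n})\,\zeta(n-1)-\tfrac12+2^{-n}\quad (n\geq 3).
$$
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the result}

Let $S$ be a smooth quasi--projective variety over $\C$, of pure dimension
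$n\geq 1$. Let $\cA\to S$ be a polarized abelian scheme of relative
dimension $g$, and let $\sigma:S\to\cA$ be an algebraic section. The spaces
$H_1(\cA_s,\R)$ form a local system, on which the polarization is a flat
alternating form $Q$. Locally $\sigma$ lifts to a smooth section $b$ of this
local system, the \emph{Betti map} \cite{ACZ}. The \emph{Betti form}
$$
\beta\;:=\;\tfrac12\,Q(db\wedge db)
$$
does not depend on the lift. With the usual sign of $Q$ it is a closed
semipositive $(1,1)$--form \cite{Mok,DGH}. For a principal polarization,
$\beta=\sum_{i=1}^g db_i\wedge db_{g+i}$ in a symplectic basis. We define the
\emph{Betti volume} by
$$
\Vol(\sigma)\;:=\;\int_S\beta^n .
$$
This includes the volume of any subvariety of a polarized abelian scheme:
take for $S$ its smooth locus, with the tautological section.

The Betti volume is the geometric self--intersection number of a canonical
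adelic line bundle \cite{YZ}. Its positivity is the non--degeneracy
condition in the height inequality of \cite{DGH}. It also counts torsion
values. Write $\nu(N)$ for the number of isolated points of
$\{s\in S: N\sigma(s)=0\}$. If $g=n$ and the polarization is principal, then
\begin{equation}\label{count}
\nu(N)\;=\;\frac{\Vol(\sigma)}{n!}\,N^{2n}+O(N^{2n-1})
\end{equation}
(Proposition \ref{counting}).

We consider the question of what kind of number $\Vol(\sigma)$ is, and in
particular whether it is rational. The following theorem answers it.

\begin{theorem}\label{mainthm}
\begin{itemize}
\item[(i)] Every Betti volume is finite and is a period in the sense of
\cite{KZ}. No assumption is made on the field of definition of
$(S,\cA,\sigma)$.
\item[(ii)] If $n=2$, then
$$
\Vol(\sigma)=\rho+\sum_j\gamma_j\log\alpha_j ,
$$
a finite sum with $\rho\in\Q$, with $\alpha_j$ totally positive algebraic
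numbers, and with $\gamma_j\in\Q(\alpha_j)$. In particular $\Vol(\sigma)$ is
either rational or transcendental.
\item[(iii)] For all integers $n\geq2$ and $k\geq 1$ there is a triple
$(S,\cA,\sigma)$ defined over $\Q$, in which $\dim S=n$ and $\cA$ is a
product of $n$ elliptic schemes, such that
$$
\frac{\Vol(\sigma)}{n!}\;=\;-\frac{\Li_{n-1}(-k)}{k}-\frac12+\frac{k}{2^n}.
$$
\item[(iv)] Transcendental Betti volumes occur in every dimension $n\geq2$.
\end{itemize}
\end{theorem}

Here $\Li_m$ is the polylogarithm. For $k=1$ and $n=2,3,4$, the torsion
densities in (iii) are
$$
\log2-\frac14,\qquad \frac{\pi^2}{12}-\frac38,\qquad
\frac34\,\zeta(3)-\frac7{16}.
$$

\subsection{Earlier work}
If $S$ is complete, $\Vol(\sigma)$ is rational because $\beta$ represents a
rational cohomology class. For an elliptic scheme over a curve, Corvaja,
Demeio, Masser and Zannier \cite{CDMZ} identify the volume with the
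N\'eron--Tate height of $\sigma$ by counting torsion values, and deduce that
it is rational. For any abelian scheme over a curve, rationality follows
from a theorem of Burgos Gil, Holmes and de Jong \cite[Theorem 1.3]{BHJ}.
The analogous integrals of Chern forms of automorphic bundles and of pure
Hodge bundles are rational in all dimensions, by theorems of Mumford
\cite{Mu} and Koll\'ar \cite{Ko}.

Burgos Gil, Kramer and K\"uhn \cite{BKK} discovered that Mumford's theory
breaks down on the universal elliptic surface. The integral they compute
receives corrections from an infinite tower of blow--ups, but these add up
to a rational number. The general theories of \cite{BB,BBHJ,YZ} express such
integrals as limits of intersection numbers, and so give real numbers. To
our knowledge, the arithmetic nature of $\Vol(\sigma)$ for $n\geq2$ had not
been determined and no irrational value was known. We have not seen
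rationality formally conjectured.

\subsection{Two difficulties}\label{obstacles}
\textbf{(A) The volume is not computed on any one compactification.}
The form $\beta$ is the curvature of a metrized line bundle. At a crossing
of boundary components, the singularity of the metric is a rational
function of the $\log|z_i|$ which in general is not piecewise linear.
Blowing up does not remove it.

We encode all these singularities in one semialgebraic convex body $G$. The
filtrations by order of vanishing along the boundary components are locally
split by a common basis of monomials. Their joint graded pieces are line
bundles on the strata, and Riemann--Roch on the strata expresses the volume
through integrals of polynomials over projections of $G$.

\textbf{(B) Local logarithms may cancel.}
At a corner of a surface, the two monodromy logarithms give a pencil of
quadratic forms. Logarithms can appear when this pencil has distinct
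eigenvalues (Example \ref{localexample}). This does not prove irrationality,
since the volume is a sum over all corners.

We therefore compute global examples by a separate method. We count torsion
values exactly, using Bernstein's theorem for Legendre division polynomials.
Their rescaled Newton polygons converge to a lens bounded by two parabolas,
and the Betti volume is a mixed volume of such lenses.

\subsection{Outline}
The convex body is constructed in \S\ref{infinity}. In \S\ref{formula} we
prove the volume formula and deduce that the volume is generically constant
in families. Surfaces are treated in \S\ref{surfaces}, the asymptotic
\eqref{count} in \S\ref{torsion}, and the examples in \S\ref{legendre}.
Theorem \ref{mainthm} is proved in \S\ref{proofmain}, and \S\ref{comparison}
compares our formula with earlier ones. Three elementary lemmas are deferred
to the appendix.

We put $dd^c=\frac i\pi\partial\bar\partial$ and $\one=(1,\dots,1)$.
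Inequalities between vectors are understood coordinatewise.

\section{The convex body at infinity}\label{infinity}

\subsection{Good compactifications}\label{good}
Suppose that $S$ is connected. Let $X\supset S$ be a smooth projective
compactification whose boundary $D=D_1\cup\dots\cup D_r$ has simple normal
crossings. For $J\subset\{1,\dots,r\}$ put
$$
D_J:=\bigcap_{i\in J}D_i,\qquad
D_J^{\circ}:=D_J-\bigcup_{i\notin J}D_i,\qquad D_{\emptyset}:=X .
$$
We call $X$ \emph{good} if every $D_J$ is connected or empty, and the
monodromy of $H_1(\cA_s,\Z)$ around every $D_i$ is unipotent.

Good compactifications exist after a finite \'etale base change. Indeed,
once $\cA[3]$ is trivialized, the local monodromies are quasi--unipotent and
congruent to $1$ modulo $3$, hence unipotent. Blowing up the strata in order
of increasing dimension then makes the $D_J$ connected. A base change of
degree $d$ multiplies $\Vol(\sigma)$ by $d$, and $\Vol(\sigma)$ is additive
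over connected components. In the rest of this section we assume that $X$ is
good.

\subsection{Local asymptotics}
We use the following theorem of Burgos Gil, Holmes and de Jong
\cite[Theorem 1.1 and the discussion following it]{BHJ}.

\begin{theorem}\label{BHJthm}
There are a $\Q$--line bundle $L$ on $X$ and a smooth hermitian metric on
$L|_S$, with first Chern form $\beta$, having the following property. Let
$p\in D_J^{\circ}$. Let $z_i$ ($i\in J$) be local equations of the $D_i$, put
$y_i=-\log|z_i|$, and let $e$ be a local generator of $L$. Then near $p$
$$
-\log\|e\|=-\varphi_p(y)+O(1),
$$
where $\varphi_p$ is a rational function with rational coefficients, of the
form
\begin{equation}\label{phi}
\varphi_p(y)=\min_{b\in\R^h}\ \sum_{i\in J}y_i\,q_i(b),\qquad
q_i(b)=(b-c_i)^{t}A_i(b-c_i).
\end{equation}
Here $h\geq0$, $c_i\in\R^h$, and the $A_i$ are positive semidefinite
matrices whose sum is positive definite.
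\end{theorem}

The bundle $L$ is one half of the Lear extension of the pullback of the
Poincar\'e bundle by $\sigma$ and the polarization. In \cite{BHJ} the
singularity is written, for a suitable section, as
$$
f(y)=\Big(\sum y_iA_ic_i\Big)^{t}\Big(\sum y_iA_i\Big)^{-1}
\Big(\sum y_iA_ic_i\Big).
$$
Passing to a generator of the Lear extension subtracts
$\sum y_ic_i^tA_ic_i$, and completing the square gives \eqref{phi}. The
factor $\frac12$ is absorbed in the $A_i$.

Formula \eqref{phi} defines $\varphi_p$ on the closed orthant
$\R^J_{\geq0}$, and shows that it vanishes on the coordinate axes. By Lemma
\ref{jacobi}, the minimum may be taken over a compact set $B_p$ independent
of $y$. So $\varphi_p$ is Lipschitz: if $C$ bounds the $q_i$ on $B_p$, then
\begin{equation}\label{lipschitz}
\varphi_p(y)\leq\varphi_p(y+y')\leq\varphi_p(y)+C\sum_i y'_i
\qquad (y,y'\geq 0).
\end{equation}

\begin{lemma}\label{faces}
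The function $\varphi_p$ depends only on $J$; we denote it by $\varphi_J$.
For $J'\subset J$, the restriction of $\varphi_J$ to $\R^{J'}_{\geq0}$ is
$\varphi_{J'}$.
\end{lemma}
\begin{proof}
Let $p'\in D_{J'}^{\circ}$ be close to $p$. Near $p'$ the $y_i$ with
$i\in J-J'$ are bounded. By Theorem \ref{BHJthm} and \eqref{lipschitz}, the
difference between $\varphi_{p'}$ and the restriction of $\varphi_p$ is
bounded on a translate of $\R^{J'}_{\geq0}$. It is continuous and
homogeneous of degree one, so it is zero. Taking $J'=J$ shows that
$\varphi_p$ is locally constant on the connected set $D_J^{\circ}$, and both
assertions follow.
\end{proof}

\subsection{Gluing the local data}
Let $s_i$ be the canonical section of $\cO(D_i)$, and choose smooth metrics
with $\|s_i\|\leq1$. For a non--empty compact set $G\subset\R^r_{\geq0}$ put
$$
\psi_G:=\max_{a\in G}\ \sum_{i=1}^r a_i\log\|s_i\| .
$$
Choose a smooth metric $\|\cdot\|_0$ on $L$ over $X$, with Chern form
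$\theta$, and put $u:=-\log(\|\cdot\|/\|\cdot\|_0)$. Then
$\beta=\theta+dd^cu$ on $S$.

\begin{proposition}\label{body}
There are an integer $C\geq1$ and a compact convex set $G\subset[0,C]^r$,
semialgebraic over $\Q$, such that
\begin{equation}\label{support}
\min_{a\in G}\,a\cdot y=\varphi_J(y)\qquad
\text{whenever } D_J\neq\emptyset \text{ and } y\in\R^J_{\geq0}.
\end{equation}
Moreover $u-\psi_G$ is bounded on $S$.
\end{proposition}
\begin{proof}
Choose one point $p$ in each stratum, and let $C$ bound the corresponding
functions $q_i$ on $B_p$. For $D_J\neq\emptyset$ put
$$
F_J:=\{a\in[0,C]^J:\ a\cdot y\geq\varphi_J(y)\text{ for all }y\in\R^J_{>0}\}.
$$
This set is compact and, by Tarski's theorem, semialgebraic over $\Q$. It
contains $(q_i(b))_{i\in J}$ for $b\in B_p$. Hence
$\min_{a\in F_J}a\cdot y=\varphi_J(y)$ for $y\geq0$.

Embed each $F_J$ in $[0,C]^r$ by setting the coordinates outside $J$ equal
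to $C$, and let $G$ be the convex hull of the union. It is again compact and
semialgebraic over $\Q$. For $y\in\R^J_{\geq0}$, Lemma \ref{faces} gives
$$
\min_{a\in G}a\cdot y=\min_{J':\,D_{J'}\neq\emptyset}
\Big(\varphi_J(y|_{J\cap J'})+C\sum_{i\in J-J'}y_i\Big),
$$
where $y|_{J\cap J'}$ is extended by zero. By \eqref{lipschitz} each term is
at least $\varphi_J(y)$, and equality holds for $J'=J$. This proves
\eqref{support}.

Near a point of $D_J^{\circ}$, the function $\log\|s_i\|$ is bounded for
$i\notin J$ and equals $-y_i+O(1)$ for $i\in J$. Thus
$\psi_G=-\varphi_J(y)+O(1)=u+O(1)$ there. We conclude by compactness of $X$.
\end{proof}

\section{A formula for the volume}\label{formula}

In this section $X$ is any smooth projective variety of pure dimension $n$,
and $D_1,\dots,D_r$ are smooth divisors with normal crossings. They and
their intersections may be disconnected or empty. We put
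$S=X-\bigcup D_i$ and keep the notation $s_i$, $\psi_G$, $D_J$.

Fix an integer $C\geq1$. For a non--empty compact convex set
$G\subset[0,C]^r$ put
$$
G_J:=\{a\in[0,C]^J:\ a\geq a'|_J\text{ for some }a'\in G\}.
$$
For a $\Q$--line bundle $L$ on $X$ define
\begin{equation}\label{Phi}
\Phi(L,G):=\sum_{|J|\leq n}\frac{n!}{(n-|J|)!}\int_{G_J}
\Big(L-\sum_{i\in J}a_iD_i-C\sum_{i\notin J}D_i\Big)^{n-|J|}\cdot D_J\ da .
\end{equation}
The integrand is an intersection number, and is a polynomial in $a$ with
rational coefficients. The term $J=\emptyset$ is $(L-C\sum D_i)^n$.

\subsection{Rational polytopes}
Suppose first that $G$ is the convex hull of a finite set $V\subset\Q^r$.
Choose $d\geq1$ such that $dL$ is a line bundle and $dV\subset\Z^r$. Write
$a\cdot D=\sum a_iD_i$, and consider the ideal sheaf
$$
\fa:=\sum_{v\in V}\cO_X(-dv\cdot D).
$$
Let $\pi:Y\to X$ be its blow--up, and define the $\Q$--Cartier divisor $E$
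by $\fa\,\cO_Y=\cO_Y(-dE)$.

\begin{lemma}\label{polytope}
We have $(\pi^*L-E)^n=\Phi(L,G)$.
\end{lemma}
\begin{proof}
Put $k=md$. For large $m$ we have $R\pi_*\cO_Y(-kE)=\fa^m$, and so
\begin{equation}\label{chi}
\chi(X,\fa^m\otimes kL)=\frac{k^n}{n!}(\pi^*L-E)^n+O(k^{n-1}).
\end{equation}
Let $\Lambda_m$ be the set of integer points of $[0,kC]^r$ which are greater
than or equal to some sum of $m$ elements of $dV$. Then
$\fa^m=\sum_{a\in\Lambda_m}\cO_X(-a\cdot D)$. Put $J(a)=\{i:a_i<kC\}$. By
Lemma \ref{monomial}, $\fa^m$ has a filtration whose graded pieces are the
sheaves $\cO_X(-a\cdot D)|_{D_{J(a)}}$, one for each $a\in\Lambda_m$. Hence
\begin{equation}\label{chisum}
\chi(X,\fa^m\otimes kL)=\sum_{a\in\Lambda_m}
\chi\big(D_{J(a)},\,kL-a\cdot D\big).
\end{equation}

Fix $J$. The terms with $J(a)=J$ vanish if $|J|>n$. Otherwise there are
$O(k^{|J|})$ of them, and by Riemann--Roch each equals
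$$
\frac{(kL-a\cdot D)^{n-|J|}\cdot D_J}{(n-|J|)!}+O(k^{n-|J|-1}).
$$
For such $a$ the point $a|_J$ lies in $kG_J$. Conversely, put $c=dC|V|$.
Every integer point $a'\in[0,kC)^J$ with $a'-c\one\in kG_J$ occurs. To see
this, write $a'-c\one\geq\sum_v t_v\,dv|_J$ with $t_v\geq0$ and
$\sum t_v=m$. Round the $t_v$ up or down to integers with the same sum. This
changes each coordinate by at most $c$.

Since $G_J$ is convex, these terms, divided by $k^n/n!$, form Riemann sums
which converge to the $J$--th term of \eqref{Phi}. Comparing \eqref{chi}
with \eqref{chisum} proves the lemma.
\end{proof}

\subsection{General convex bodies}
We need the monotonicity theorem of \cite[Theorem 1.16]{BEGZ}, in the
following form. Let $\eta$ be a smooth closed form representing a K\"ahler
class on $X$. Let $v,v'$ be $\eta$--plurisubharmonic functions, locally
bounded on $S$, with $v\leq v'+O(1)$. Then the Bedford--Taylor products
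satisfy
\begin{equation}\label{monotone}
\int_S(\eta+dd^cv)^n\leq\int_S(\eta+dd^cv')^n .
\end{equation}

\begin{proposition}\label{mass}
Let $\theta$ be a smooth Chern form of $L$, and let $G\subset[0,C]^r$ be
non--empty, compact and convex. Suppose that $u$ is a smooth function on $S$
such that $\beta=\theta+dd^cu$ is semipositive and $u-\psi_G$ is bounded.
Then
$$
\int_S\beta^n=\Phi(L,G).
$$
\end{proposition}
\begin{proof}
As $u$ is bounded above, it extends to a $\theta$--plurisubharmonic function
on $X$. Let $\theta_i$ be the Chern form of $\cO(D_i)$. Choose an ample line
bundle $H$ with a positive Chern form $\omega$ such that
$\theta+\omega-\sum a_i\theta_i>0$ for all $a\in[0,C]^r$. Fix an integer
$t\geq1$ and put $\eta=\theta+t\omega$. Then $\psi_{G'}$ is
$\eta$--plurisubharmonic for every non--empty compact $G'\subset[0,C]^r$.

Let $G'$ be a rational polytope, with $Y$ and $E$ as above. On a resolution
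of $Y$ that is an isomorphism over $S$, the pullback of
$\eta+dd^c\psi_{G'}$ is the sum of the current of integration on the
pullback of $E$ and a closed positive current with locally bounded
potentials. The top power of the latter puts no mass on divisors. So Lemma
\ref{polytope} gives
\begin{equation}\label{polymass}
\int_S(\eta+dd^c\psi_{G'})^n=(\pi^*(L+tH)-E)^n=\Phi(L+tH,G').
\end{equation}

Let $\varepsilon$ be the inverse of a positive integer. Round all the points
of $G$ down, respectively up, to the grid $\varepsilon\Z^r$, and let $G^+$,
respectively $G^-$, be the convex hull of the resulting finite set. Both
polytopes lie in $[0,C]^r$, and
$$
G^++\varepsilon\one+\R^r_{\geq0}\ \subset\ G^-+\R^r_{\geq0}\ \subset\
G+\R^r_{\geq0}\ \subset\ G^++\R^r_{\geq0}.
$$
Thus $\psi_{G^-}\leq\psi_G\leq\psi_{G^+}$. Also
$G^-_J\subset G_J\subset G_J^+$, and $G_J^+-G_J^-$ has volume
$O(\varepsilon)$. By \eqref{monotone} and \eqref{polymass},
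$$
\Phi(L+tH,G^-)\leq\int_S(\beta+t\omega)^n\leq\Phi(L+tH,G^+).
$$
Letting $\varepsilon\to0$ we obtain
$\int_S(\beta+t\omega)^n=\Phi(L+tH,G)$.

The forms $\beta^j\wedge\omega^{n-j}$ are non--negative, so each is
integrable. Both sides of the last equality are therefore polynomials in
$t$. They agree for all integers $t\geq1$, hence also for $t=0$.
\end{proof}

\subsection{Rigidity}

\begin{corollary}\label{rigidity}
Let $\cS\to M$ be a smooth morphism of smooth quasi--projective varieties,
with $M$ irreducible. Let $\sigma$ be a section of a polarized abelian
scheme over $\cS$. Then $\Vol(\sigma|_{\cS_t})$ is constant for $t$ in a
non--empty Zariski open subset of $M$.
\end{corollary}
\begin{proof}
By \S\ref{good} we may assume that $\cS$ is connected and has a good
compactification $X$. We may also arrange that $X$ maps to a
compactification of $M$. Let $L$, $u$, $C$, $G$ be given by Theorem
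\ref{BHJthm} and Proposition \ref{body}, applied to the total space $\cS$.

By generic smoothness, all the $D_J$, including $X$, are smooth and proper
over a non--empty open set $M^{\circ}\subset M$. For $t\in M^{\circ}$,
Proposition \ref{mass} applies to the fibre $X_t$, the divisors
$D_i\cap X_t$, and the same body $G$. The intersection numbers in
\eqref{Phi} do not depend on $t\in M^{\circ}$.
\end{proof}

\section{The case of a surface}\label{surfaces}

Let $n=2$, and let $X$ be a good compactification. The corners of $D$
correspond to the pairs $J$ with $D_J\neq\emptyset$. For such a pair put
$$
K_J:=\{a\in\R^2:\ a\cdot y\geq\varphi_J(y)\text{ for all }y\geq0\},
\qquad R_J:=\R^2_{\geq0}-K_J .
$$

\begin{proposition}\label{surfaceformula}
We have $\Vol(\sigma)=L^2-2\sum_J\area(R_J)$. If
$(a_1(t),a_2(t))$ denotes the gradient of $\varphi_J$ at $(t,1)$, then
\begin{equation}\label{areaint}
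\area(R_J)=\int_0^{\infty}a_1(t)\,a_2'(t)\,dt .
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{support}, $K_J$ is the sum of $\R^2_{\geq0}$ and the projection of
$G$. Since $\varphi_J$ vanishes on the axes, $K_J$ contains $(C,0)$ and
$(0,C)$. Therefore $R_J\subset[0,C]^2$ and $G_J=[0,C]^2-R_J$. For the same
reason, $G_{\{i\}}=[0,C]$ for every $i$. Lemma \ref{polytope} gives
$\Phi(L,\{0\})=L^2$, and comparing terms in \eqref{Phi} we find
$$
\Phi(L,G)=L^2-2\sum_J\area(R_J).
$$
The first assertion now follows from Proposition \ref{mass}.

The function $\varphi_J$ is smooth on the open quadrant. So the supporting
line of $K_J$ with inner normal $(t,1)$, for $t>0$, touches $K_J$ only at
$(a_1(t),a_2(t))$. The rest of the boundary of $K_J$ lies on the axes. By
concavity $a_1$ is non--increasing and $a_2$ is non--decreasing. Euler's
relation $ta_1+a_2=\varphi_J(t,1)$ shows that $a_2(0)=a_1(\infty)=0$. Thus
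$R_J$ is the region between this curve and the axes, and \eqref{areaint}
follows.
\end{proof}

\begin{proposition}\label{logs}
The area of $R_J$ is the sum of a rational number and finitely many terms
$\gamma\log\alpha$, with $\alpha$ a totally positive algebraic number and
$\gamma\in\Q(\alpha)$.
\end{proposition}
\begin{proof}
The integrand $F=a_1a_2'$ lies in $\Q(t)$, and its poles are among the zeros
of $\det(tA_1+A_2)$. Since $A_1+A_2$ is positive definite, the two forms can
be diagonalized together: in a suitable real basis
$$
A_1=\operatorname{diag}(\mu_l),\qquad A_2=\operatorname{diag}(1-\mu_l),
\qquad 0\leq\mu_l\leq1 .
$$
Hence the poles of $F$ are real and non--positive. As $F$ is non--negative
and integrable on $(0,\infty)$, it has no pole at $0$ and is $O(t^{-2})$ at
infinity. Its set of poles is Galois stable, so every pole is $-\alpha$ with
$\alpha$ totally positive.

By partial fractions,
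$$
F=F_0'+\sum_{\alpha}\frac{\gamma_{\alpha}}{t+\alpha},\qquad
\gamma_{\alpha}\in\Q(\alpha),\qquad\sum_{\alpha}\gamma_{\alpha}=0,
$$
where $F_0\in\Q(t)$ vanishes at infinity and has poles only at the points
$-\alpha$. The integral \eqref{areaint} equals
$-F_0(0)-\sum\gamma_{\alpha}\log\alpha$.
\end{proof}

Since $\sum\gamma_{\alpha}=0$, a logarithm can appear only if
$\det(tA_1+A_2)$ has two distinct non--zero roots. In particular the area is
rational if $h\leq1$, or if $A_1$ and $A_2$ are proportional.

\begin{example}\label{localexample}
Take $h=1$, $A_1=A_2=1$, $c_1=0$ and $c_2=1$. Then
$\varphi_J=y_1y_2/(y_1+y_2)$, and $R_J$ is the region
$\sqrt{a_1}+\sqrt{a_2}<1$, of area $\frac16$. This is the singularity studied
in \cite{BKK}.

Now take $h=2$, $A_1=\operatorname{diag}(1,1)$,
$A_2=\operatorname{diag}(1,2)$, $c_1=0$ and $c_2=(1,1)$. Then
$$
a_1=\frac1{(t+1)^2}+\frac4{(t+2)^2},\qquad
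a_2=\frac{t^2}{(t+1)^2}+\frac{2t^2}{(t+2)^2},
$$
and \eqref{areaint} gives $\area(R_J)=\frac{13}2-8\log2$.
\end{example}

\section{Counting torsion values}\label{torsion}

The argument of this section is the one used in \cite{CDMZ} for elliptic
schemes over curves. \emph{Definable} refers to the o--minimal structure
$\R_{\rm an,exp}$. We use two results.
\begin{itemize}
\item The uniformization of the universal principally polarized abelian
variety, with suitable level structure, is definable on a semialgebraic
fundamental set \cite{PS}.
\item A definable set $W\subset[0,1]^d$ contains
$\operatorname{vol}(W)N^d+O(N^{d-1})$ points of $\frac1N\Z^d$ \cite{BW}.
\end{itemize}

\begin{proposition}\label{counting}
If $g=n$ and the polarization is principal, then \eqref{count} holds.
\end{proposition}
\begin{proof}
A finite \'etale base change multiplies $\nu(N)$ and $\Vol(\sigma)$ by its
degree. So we may assume that $\cA$ is pulled back from a universal family
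with level structure. By the first result above and definable choice, there
is a definable map
$$
b:S\longrightarrow[0,1)^{2n}
$$
giving the coordinates of $\sigma(s)$ in a symplectic basis of
$H_1(\cA_s,\Z)$. By cell decomposition, there is a closed definable set of
real dimension less than $2n$ outside which this basis is locally constant
and $b$ is continuously differentiable. Let $U$ be the open subset of its
complement on which $db$ is invertible.

We have $N\sigma(s)=0$ if and only if $b(s)\in\frac1N\Z^{2n}$. Every such
point of $U$ is isolated. The function $m(w):=\#(U\cap b^{-1}(w))$ is
definable and bounded. Applying the second result to its level sets, we see
that $U$ contributes
$$
N^{2n}\int m(w)\,dw+O(N^{2n-1})
$$
to $\nu(N)$. The non--negative form $\beta^n/n!$ is equal to
$\pm db_1\wedge\dots\wedge db_{2n}$ almost everywhere. By the change of
variables formula, $\int m(w)\,dw=\Vol(\sigma)/n!$.

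By Sard's theorem the definable set $b(S-U)$ has volume zero, so it contains
$O(N^{2n-1})$ points $w\in\frac1N\Z^{2n}$. An isolated point of
$\{N\sigma=0\}$ lying over such a $w$ is isolated in $b^{-1}(w)$. By
o--minimality the number of isolated points of $b^{-1}(w)$ is bounded
independently of $w$. Thus $S-U$ contributes $O(N^{2n-1})$.
\end{proof}

\section{Products of Legendre curves}\label{legendre}

\subsection{The construction}
Let $E_{\lambda}$ be the elliptic curve $\eta^2=x(x-1)(x-\lambda)$, and let
$T=(\C^{\ast})^n$. For $j=1,\dots,n$ fix two linearly independent vectors
$m_j,m'_j\in\Z^n$. For a parameter $t=(t_j,t'_j)_j\in(\C^{\ast})^{2n}$
define functions on $T$ by
$$
x_j:=t_j\,z^{m_j},\qquad\lambda_j:=t'_j\,z^{m'_j}.
$$
Put
$$
S_t:=\big\{(z,\eta)\in T\times(\C^{\ast})^n:\
\lambda_j\neq1,\ \eta_j^2=x_j(x_j-1)(x_j-\lambda_j)\text{ for all }j\big\}.
$$
This is an \'etale cover of degree $2^n$ of an open subset of $T$. The
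principally polarized abelian scheme $\prod_jE_{\lambda_j}$ over $S_t$ has
the section $\sigma_t=(x_j,\eta_j)_j$.

\begin{theorem}\label{zonoid}
For all $t$ in a non--empty Zariski open subset of $(\C^{\ast})^{2n}$,
$$
\frac{\Vol(\sigma_t)}{n!}=\int_{[0,1]^n}
\big|\det\big(m_1-u_1m'_1,\ \dots,\ m_n-u_nm'_n\big)\big|\ du .
$$
\end{theorem}

\subsection{Newton polygons of division polynomials}
Let $N\geq3$ be odd, and put $d_N=(N^2-1)/2$. The division polynomial
$$
\Psi_N(x,\lambda)=Nx^{d_N}+\cdots\ \in\ \Z[x,\lambda]
$$
has degree $d_N$ in $x$. For $\lambda\neq0,1$ its roots are simple, and they
are the abscissae of the non--zero $N$--torsion points of $E_{\lambda}$. In
particular $\Psi_N$ is squarefree and is prime to
$x(x-1)(x-\lambda)(\lambda-1)$. Let $P_N\subset\R^2$ be its Newton polygon,
the first coordinate being the exponent of $x$.

\begin{lemma}\label{lens}
As $N\to\infty$, the polygons $P_N/d_N$ converge in the Hausdorff metric to
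$$
P:=\big\{(a_1,a_2):\ 0\leq a_1\leq1,\
\tfrac12(1-a_1)^2\leq a_2\leq\tfrac12(1-a_1^2)\big\}.
$$
\end{lemma}
\begin{proof}
Both the lower and the upper boundary of $P_N$ start at $(d_N,0)$ and move
to the left. Along the lower boundary, the successive unit steps rise by the
orders of vanishing of the roots at $\lambda=0$, taken in increasing order.
Along the upper boundary they rise by the orders of growth of the roots at
$\lambda=\infty$, taken in decreasing order. By Lemma \ref{tate}, both
families of numbers lie in $[0,1]$ and become uniformly distributed there.
In the limit, the two boundaries have heights $\int_0^su\,du$ and
$\int_0^s(1-u)\,du$ over $a_1=1-s$.
\end{proof}

The same description of the two boundaries shows that $P$ is, up to
translation, the limit of the Minkowski sums of segments
\begin{equation}\label{zonotope}
\sum_{l=1}^{M}\frac1M\,\big[\,0,\ (1,-l/M)\,\big]\qquad(M\to\infty).
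\end{equation}

\subsection{The number of torsion values}
Normalize the mixed volume so that $\MV([0,w_1],\dots,[0,w_n])$ equals
$|\det(w_1,\dots,w_n)|$. We use two classical theorems.
\begin{itemize}
\item Kleiman \cite{Kl}: general translates of smooth subvarieties of $T$
meet transversally. In particular they do not meet if their codimensions add
up to more than $n$.
\item Bernstein \cite{Be}: let $f_1,\dots,f_n$ be Laurent polynomials whose
initial forms, in each non--zero direction, have no common zero in $T$. Then
their common zeros in $T$ are isolated, and their number, counted with
multiplicity, is the mixed volume of the Newton polytopes.
\end{itemize}
Define $\iota_j:\R^2\to\R^n$ by $\iota_j(a_1,a_2)=a_1m_j+a_2m'_j$.

\begin{lemma}\label{exactcount}
Fix an odd $N\geq3$. For $t$ in a non--empty Zariski open set, $N\sigma_t$
vanishes at exactly $2^n\MV(\iota_1P_N,\dots,\iota_nP_N)$ points of $S_t$.
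\end{lemma}
\begin{proof}
Put $f_j=\Psi_N(x_j,\lambda_j)$. Its Newton polytope is $\iota_jP_N$,
because $\iota_j$ is injective. The homomorphism
$z\mapsto(z^{m_j},z^{m'_j})$ from $T$ to $(\C^{\ast})^2$ is smooth and
surjective. So $f_j$ defines a reduced hypersurface $H_j\subset T$, and
varying $(t_j,t'_j)$ amounts to translating $f_j$ by an arbitrary element of
$T$. The $n$ translations are independent of one another.

Let $Z_j\subset H_j$ be the union of the singular locus of $H_j$ and the
locus where $(x_j-1)(x_j-\lambda_j)(\lambda_j-1)=0$. It has codimension at
least two in $T$, and it is translated together with $H_j$. Apply Kleiman's
theorem to stratifications of the $H_j$ and $Z_j$. For general $t$, the
intersection $\bigcap H_j$ is then finite and transversal, and it avoids
every $Z_j$.

There are finitely many systems of initial forms. The zero set of such a
system is invariant under a non--trivial one--parameter subgroup of $T$. For
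general $t$ it is also finite, by Kleiman's theorem, and so it is empty.
Bernstein's theorem now shows that $\bigcap H_j$ consists of
$\MV(\iota_1P_N,\dots,\iota_nP_N)$ points. Each has $2^n$ preimages in
$S_t$, and these preimages are precisely the zeros of $N\sigma_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zonoid}]
By Corollary \ref{rigidity}, $\Vol(\sigma_t)$ is constant on a non--empty
Zariski open set. As $\C$ is uncountable, this set contains a point $t$ for
which Lemma \ref{exactcount} holds for all odd $N\geq3$. For this $t$,
Proposition \ref{counting}, Lemma \ref{lens} and the continuity of mixed
volumes give
$$
\frac{\Vol(\sigma_t)}{n!}
=\lim_{N\ {\rm odd}}\frac{2^nd_N^{\,n}}{N^{2n}}\,
\MV\Big(\frac{\iota_1P_N}{d_N},\dots,\frac{\iota_nP_N}{d_N}\Big)
=\MV(\iota_1P,\dots,\iota_nP).
$$
Replace $P$ by the sum \eqref{zonotope} and expand by multilinearity. The
result is a Riemann sum for the integral in the statement, and we let
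$M\to\infty$.
\end{proof}

\section{Proof of the main theorem}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By \S\ref{good}, in (i) and (ii) we may assume that $S$ is connected and has
a good compactification.

(i) Propositions \ref{body} and \ref{mass} give $\Vol(\sigma)=\Phi(L,G)$.
Each $G_J$ is compact and semialgebraic over $\Q$, and each integrand in
\eqref{Phi} is a polynomial with rational coefficients. So $\Vol(\sigma)$ is
a period.

(ii) The formula follows from Propositions \ref{surfaceformula} and
\ref{logs}. By Baker's theorem \cite[Theorem 2.2]{Ba}, a linear form in
logarithms of algebraic numbers, with algebraic coefficients, is either zero
or transcendental.

(iii) Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. In
\S\ref{legendre} take
$$
(m_j,m'_j)=(e_{j+1},\,e_j)\quad(j<n),\qquad(m_n,m'_n)=(e_1,\,e_1+ke_n).
$$
Choose $t$ with rational coordinates in the open set of Theorem
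\ref{zonoid}. Then $S_t$, the abelian scheme and $\sigma_t$ are defined over
$\Q$.

The columns $e_{j+1}-u_je_j$, for $j<n$, are orthogonal to
$$
w=(1,\ u_1,\ u_1u_2,\ \dots,\ u_1\cdots u_{n-1}).
$$
Their minor obtained by deleting the first row is $1$. Hence, up to sign,
the determinant in Theorem \ref{zonoid} is the scalar product of $w$ with
the last column. This is
$$
1-u_n(1+kU),\qquad U:=u_1\cdots u_{n-1}.
$$
For $c\geq1$ we have $\int_0^1|1-cu|\,du=\frac1c-1+\frac c2$. Therefore
$$
\frac{\Vol(\sigma_t)}{n!}
=\int_{[0,1]^{n-1}}\Big(\frac1{1+kU}-\frac12+\frac{kU}2\Big)\,du
=-\frac{\Li_{n-1}(-k)}k-\frac12+\frac k{2^n}.
$$
The last equality follows by expanding in series for small $k$, and by
analytic continuation for all $k>0$.

(iv) For $n=2$ and $k=1$ the volume is $2\log2-\frac12$, which is
transcendental. Given an example of dimension $n$ and an elliptic curve $E$,
replace $S$ by $S\times E$. Multiply the abelian scheme by the constant
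curve $E$, with its tautological section. This raises the dimension by one
and multiplies the volume by $n+1$.
\end{proof}

The constants $\kappa_n$ of the abstract are obtained from (iii) and
\eqref{count}, using $-\Li_1(-1)=\log 2$ and
$-\Li_m(-1)=(1-2^{1-m})\zeta(m)$ for $m\geq2$.

\section{Comparison with b--divisors and adelic line bundles}
\label{comparison}

\subsection{The volume formula}
Botero, Burgos Gil, Holmes and de Jong \cite{BBHJ} identify the
Monge--Amp\`ere mass of a toroidal plurisubharmonic metric with the degree
of a b--divisor. They too use approximation by algebraic singularities
together with \eqref{monotone}. Degrees of nef toroidal b--divisors are
described in \cite{BB} by Monge--Amp\`ere measures on polyhedral spaces. The
area $\frac16$ of Example \ref{localexample}, and its interpretation through
a convex region, go back to \cite{BKK}. Lemma \ref{polytope} is a variant of
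Aluffi's formula \cite{Al} for the Segre class of a monomial scheme as an
integral over its Newton region. Proposition \ref{mass} puts these ideas in
a form which involves only one compactification and one semialgebraic set.
It is this form that gives the period statement and the rigidity in
families.

\subsection{Adelic intersection numbers}
By \cite[Lemma 5.4.4]{YZ}, $\Vol(\sigma)$ is the geometric top
self--intersection number of the pullback by $\sigma$ of the invariant
adelic $\Q$--line bundle with curvature $\beta$. Theorem \ref{mainthm} thus
shows that these canonical intersection numbers are periods and can be
transcendental. Transcendental volumes of big line bundles on projective
varieties were already known \cite{KLM}. Those line bundles are not nef,
whereas here the curvature is semipositive and the volume is a top
self--intersection number.

Parts (i) and (ii) also apply to mixed integrals
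$\int_S\beta_1\wedge\dots\wedge\beta_n$ of Betti forms of different
sections. Indeed, for positive integers $l_j$ the form $\sum l_j\beta_j$ is
the Betti form of a section of a product, so a mixed integral is a rational
linear combination of Betti volumes.

\subsection{What is not proved}
We do not determine exactly which periods occur. We also do not treat normal
functions in non--algebraic intermediate Jacobians, such as the Ceresa
normal function, whose volume appears in \cite{GZ}. Our proof of (i) would
extend to them given an analogue of Theorem \ref{BHJthm}, with bounded error
and with concave Lipschitz rational functions $\varphi_p$.

\appendix
\section{Three elementary lemmas}

\subsection{Boundedness of the minimizers}
The next lemma is a classical property of weighted least squares; see
\cite{BT}.

\begin{lemma}\label{jacobi}
In \eqref{phi}, there is a compact set $B\subset\R^h$ such that
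$\varphi_p(y)=\min_{b\in B}\sum y_iq_i(b)$ for all $y\geq0$.
\end{lemma}
\begin{proof}
Write $A_i=\sum_lv_{il}v_{il}^t$. Let $M$ be the matrix with rows
$v_{il}^t$, and let $w$ be the vector with entries $v_{il}^tc_i$. Let $Y$ be
the diagonal matrix with entry $y_i$ in position $(i,l)$. If all the $y_i$
are positive, the minimum is attained at $b(y)=(M^tYM)^{-1}M^tYw$. Cramer's
rule and the Cauchy--Binet formula give
$$
b(y)=\frac{\sum_R\det(Y_R)\det(M_R)^2\,M_R^{-1}w_R}
{\sum_R\det(Y_R)\det(M_R)^2},
$$
where $R$ runs over the sets of $h$ rows for which $M_R$ is invertible. So
$b(y)$ lies in the convex hull $B$ of the finitely many points
$M_R^{-1}w_R$.

For arbitrary $y\geq0$, $b\in\R^h$ and $\varepsilon>0$, it follows that
$$
\sum(y_i+\varepsilon)q_i(b)\ \geq\ \min_{b'\in B}\sum(y_i+\varepsilon)q_i(b')
\ \geq\ \min_{b'\in B}\sum y_iq_i(b').
$$
Let $\varepsilon\to0$.
\end{proof}

\subsection{Filtering a monomial ideal}

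\begin{lemma}\label{monomial}
Let $\Lambda$ be a subset of $\{0,\dots,M\}^r$ which contains, with each of
its elements, all larger elements of this box. Put
$I_{\Lambda}=\sum_{a\in\Lambda}\cO_X(-a\cdot D)$ and $J(a)=\{i:a_i<M\}$.
Then $I_{\Lambda}$ has a filtration whose graded pieces are the sheaves
$\cO_X(-a\cdot D)|_{D_{J(a)}}$, for $a\in\Lambda$.
\end{lemma}
\begin{proof}
We use induction on $|\Lambda|$. Let $a$ be a minimal element, and put
$\Lambda'=\Lambda-\{a\}$. Then $I_{\Lambda}/I_{\Lambda'}$ is the quotient of
$\cO_X(-a\cdot D)$ by its intersection with $I_{\Lambda'}$. Locally the
equations of the $D_i$ are units or distinct coordinates. So this
intersection is computed as for monomial ideals, and equals
$$
\sum_{a'\in\Lambda'}\cO_X\big(-\max(a,a')\cdot D\big).
$$
By minimality of $a$, every $a'\in\Lambda'$ satisfies $a'_i>a_i$ for some
$i$, and this $i$ lies in $J(a)$. Conversely $a+e_i\in\Lambda'$ for
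$i\in J(a)$. The intersection is therefore
$\sum_{i\in J(a)}\cO_X(-a\cdot D-D_i)$, and the quotient is as stated.
\end{proof}

\subsection{The roots of the division polynomials}

\begin{lemma}\label{tate}
Let $N\geq3$ be odd. At $\lambda=0$, the roots $x$ of $\Psi_N(x,\lambda)$
vanish to the orders $2l/N$, for $0\leq l\leq(N-1)/2$. There are $(N-1)/2$
roots with $l=0$, and $N$ roots for every other $l$. At $\lambda=\infty$
their orders of growth are $1-2l/N$, with the same multiplicities.
\end{lemma}
\begin{proof}
Work over an algebraic closure of $\C((\lambda))$, with the valuation $v$
normalized by $v(\lambda)=1$. The $j$--invariant of $E_{\lambda}$ has
valuation $-2$, so $E_{\lambda}$ is a Tate curve with $v(q)=2$
\cite[Chapter V]{Si}. On the Tate model, the abscissa of the point with
parameter $w$ is
$$
\xi(w)=\sum_{i\in\Z}\frac{q^iw}{(1-q^iw)^2}-2\sum_{i\geq1}\frac{iq^i}{1-q^i}.
$$
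Thus $v(\xi(w))=v(w)$ if $0<v(w)<1$, or if $w\neq1$ is a root of unity. The
points of order two have abscissae $\xi(-1)$, which is a unit, and
$\xi(\pm q^{1/2})$, which have valuation $1$.

The function $x$ is an affine function of $\xi$ which carries these three
abscissae to $0,1,\lambda$. Affine maps preserve ratios of differences, so
the closest pair $\xi(\pm q^{1/2})$ goes to $\{0,\lambda\}$. Hence
$x=(\xi-\xi_0)/(\xi(-1)-\xi_0)$ with $v(\xi_0)=1$.

Up to sign, a non--zero $N$--torsion point has parameter $w=\zeta q^{l/N}$,
with $\zeta^N=1$ and $0\leq l\leq(N-1)/2$. For it
$v(x)=v(\xi(w))=2l/N$. For $l>0$ the $N$ values of $\zeta$ give distinct
abscissae. For $l=0$ we have $\zeta\neq1$, and $\zeta^{\pm1}$ give the same
abscissa. This proves the assertion at $\lambda=0$. The assertion at
infinity follows from the isomorphism $E_{\lambda}\cong E_{1/\lambda}$,
which acts on abscissae by $x\mapsto x/\lambda$.
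\end{proof}

\end{document}
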